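# Reactions at polymer interfaces: The crossover law at finite concentration

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coupling of end-functionalized chains at the interface of a symmetric binary blend is studied analytically. The chains are ideal lattice chains with local reversible dynamics, and they react instantaneously and irreversibly. We prove that the reaction rate follows the crossover function of Fredrickson and Milner with a relative error $O(t^{-\gamma})$, for any $\gamma<1/16$. The bound is uniform in the reactant concentration, which need not be small. At every concentration this gives the $\sqrt t$-law, its $t^{1/4}$ correction, and the $t^{-1/4}$ decay of the interfacial reactant density, all with exact amplitudes. The initial rate exceeds the predicted constant by a two-chain transient of order $1/t$.

## 1 Introduction

Immiscible polymer melts are often compatibilized by copolymers that form at the interface from homopolymers with reactive ends. The basic kinetic quantities are the number $\sigma(t)$ of copolymers per unit area and the rate $j=d\sigma/dt$. We consider a symmetric blend with $\rho$ reactive chains per unit volume in each phase, at times before a copolymer brush hinders the reaction.

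For dilute reactants, two-body theories [1–3] predict an initial rate $K_0\rho^2$. Fredrickson and Milner [4] included the depletion of reactants by setting the rate equal to $K_0$ times the squared interfacial density. With $D$ the diffusion constant, this closure gives

$$
j=K_0\rho^2u(t/\tau)^2,\qquad \tau=\frac{D}{K_0^2\rho^2},\qquad u(\xi)=1-\int_0^\xi\frac{u(\xi')^2\,d\xi'}{\sqrt{\pi(\xi-\xi')}} . \tag{1}
$$

Müller [5] tested Eq. (1) by simulating a polymer melt and a system of annihilating random walkers. He observed $\sigma\sim\sqrt t$ at intermediate times. At finite concentration, however, the initial rate was too large and never constant. He concluded that the theory describes the initial stage and the crossover only at extreme dilution.

O'Shaughnessy and Vavylonis [6] later obtained the $\sqrt t$-law and a $t^{-1/4}$ decay of the interfacial density from the hierarchy of correlation functions. They postulated bounds on three-body correlations and a power-law form of the rate, and their treatment of chains gives exponents but not prefactors. The closest rigorous work is that of Chen and Fan [7], who derived the nonlinear boundary condition behind Eq. (1) as a hydrodynamic limit. Their results concern point particles in bounded domains, over bounded macroscopic times, with a reaction intensity scaled with the particle number. They do not cover long times at fixed concentration.

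Here we prove, without a closure or a scaling limit, that Eq. (1) becomes exact as $t\to\infty$, *uniformly in the concentration*. We keep all internal degrees of freedom of the chains. As in the walker model of Ref. [5], different chains interact only through the reaction, the interface is fixed, and the product is inert.

The proof uses the short-time-window method of van den Berg and Kesten [8], which has also been combined with correlation inequalities in Ref. [9]. The conserved difference of the two species and the monotone coupling are familiar from bulk annihilation [10]. The additional ingredients are a variance bound at the interface and an a priori density bound that holds at any concentration.

## 2 Model and analytical technique

### Model

A state $x\in S$ of an A chain consists of the position of its reactive end and one of finitely many conformations. The position comprises a lateral site in $\mathbb Z^2$ and a depth $z(x)\in\{0,1,\dots\}$. B chains are mirror images of A chains and are described by the same set $S$. We assume the following.

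1. A free chain is an irreducible continuous-time Markov chain $X_t$ with bounded jumps and generator $\mathcal L$. It obeys detailed balance with weights $m(x)$. Rates and weights are invariant under lateral translations.
2. Beyond some depth, states, rates and weights coincide with those of an irreducible bulk model that is invariant under all lattice translations. The bulk weights sum to one per site, and $D$ is the bulk diffusion constant in the $z$ direction.
3. The set $\Gamma\subset S\times S$ of A–B pairs in contact is nonempty, symmetric, invariant under joint lateral translations, and finite modulo these translations.

An example is a bond fluctuation chain [11] of any length, restricted to the states accessible from a stretched conformation, with any capture radius. Intrachain excluded volume and short-range interfacial potentials are allowed, and hence so is an enrichment of ends at the interface.

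Just before the start, at time $0-$, the occupation numbers $\eta^A(x)$ and $\eta^B(x)$ are independent Poisson variables with means $\rho m(x)$. We allow $0<\rho\le\rho_1$, where $\rho_1$ is arbitrary. Constants $c,C$, including those implied by $\lesssim$, $\asymp$ and $O(\cdot)$, may depend on the model and on $\rho_1$, but not on $\rho$ or $t$.

Each chain carries a free trajectory and an independent uniform label. First contacts of A–B pairs are processed in order of time, with ties ordered by the sum of the labels. At a contact both chains are removed if both are still present.

This rule defines the infinite system. Influence travels along sequences of distinct chains whose successive contacts are successively earlier in the order. Follow such a sequence backwards, using reversibility and the Poisson property. Each new positive contact time contributes a bounded factor and an ordered time integral, and it is shared by at most two contacts. Contacts at time zero force every second label to decrease. The expected number of sequences of length $i$ from a given chain before time $t$ is thus at most $C_t^i/\lfloor i/4\rfloor!$. The fate of a chain therefore depends on finitely many others.

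We use the following notation.

- $n_t(x)=E\eta^A_t(x)/m(x)$ is the density. By symmetry it is the same for B.
- $\Lambda$ is a layer $\{z\le z_1\}$ containing all non-bulk states and all members of pairs within one jump of $\Gamma$. We fix $o\in\Lambda$.
- $d$ is the graph distance on $S$, and $H$ is the hitting time of $\Lambda$.
- $P_t$ is the free semigroup, $p_t(x,y)=\Pr_x(X_t=y)/m(y)$, and $h_t(x,y)=\sum_{v\in\mathbb Z^2}p_t(x,y+v)$.
- $\sum^\circ$ is a sum modulo joint lateral translations, that is, a sum per unit area.

Let $J(dw,y)$ be the expected number of A chains removed in state $y$ during $dw$. Then $\sum^\circ_yJ(dw,y)=\sigma(dw)$, and

$$
n_t(x)=P_{t-s}n_s(x)-\int_{(s,t]}\sum\nolimits_y^\circ h_{t-w}(x,y)\,J(dw,y). \tag{2}
$$

Outside $\Lambda$ the density obeys $\partial_tn=\mathcal Ln$. With the convention $n_t=\rho$ for $t<0$, it follows that

$$
n_t(x)=E_x\,n_{t-H}(X_H). \tag{3}
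$$

### One and two chains

**Lemma 1.**

(a) For every $\alpha>0$, $p_t(x,y)\le C_\alpha\ell^{-3}e^{-\alpha d(x,y)/\ell}$, where $\ell=\sqrt{1+t}$.

(b) For $t\ge1$, $|\partial_tp_t|\lesssim t^{-5/2}$. If $a,b\in\Lambda$ are at bounded distance, then $|p_t(x,a)-p_t(x,b)|\lesssim t^{-2}$.

(c) For $x,y\in\Lambda$ and $t\ge1$, $h_t(x,y)=(\pi Dt)^{-1/2}+O(1/t)$.

(d) $\Pr_x(H>t)\lesssim z(x)/\sqrt t$.

*Proof.* (a) The weighted graph $S$ has bounded geometry and is roughly isometric to $\mathbb Z^2\times\mathbb N$. It therefore has cubic volume growth and satisfies the Poincaré inequality [12]. For such graphs, Delmotte [13] proves $p_t\lesssim t^{-3/2}e^{-cd^2/t}$ when $d\le t$. Together with the Poisson tail of the number of jumps for $d>t$, this gives (a).

(b) Let $\mathcal E$ be the Dirichlet form, and take norms in $\ell^2(m)$. By (a), $\|p_t(x,\cdot)\|^2\lesssim t^{-3/2}$. The spectral theorem then gives the bound on $\partial_tp_t$, and also $\mathcal E(p_t(x,\cdot))\lesssim t^{-5/2}$. A bounded lateral translation commutes with $P_t$ and changes a function $f$ by at most $C\mathcal E(f)^{1/2}$ in norm. Writing $P_t=P_{t/2}P_{t/2}$, we see that lateral differences of $p_t$ are $O(t^{-5/4}t^{-3/4})=O(t^{-2})$.

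For the remaining differences, consider the half-strip $\bar S=S/\mathbb Z^2$ with generator $\bar{\mathcal L}$. The Riesz theorem gives a function $\psi$ with $\mathcal E(\psi,g)=g(a)-g(b)$ for all $g$ of finite energy. Test with $g=(\psi-\text{const})1_{z>i}$ for large $i$. This bounds the energy of $\psi$ beyond depth $i$ by $C$ times its energy in a slab of bounded width around $i$. The energy tail therefore decays exponentially, and $\psi$ tends exponentially to a constant, which we set to zero. Summation by parts gives, for every bounded $g$,

$$
|g(a)-g(b)|=\Big|\sum m\,\psi\,\bar{\mathcal L}g\Big|\lesssim\sup|\bar{\mathcal L}g| . \tag{4}
$$

Let $g$ be the restriction of $p_t(x,\cdot)$ to the states with the lateral position of $a$. Then $\bar{\mathcal L}g$ equals $\partial_tp_t$ plus lateral differences, so it is $O(t^{-2})$. This proves (b).

(c) Let $\hat h_\lambda$ be the Laplace transform of $h_t$, for $|\arg\lambda|\le3\pi/4$. In this sector $\|\lambda(\lambda-\bar{\mathcal L})^{-1}\|\le C$. Hence Eq. (4) gives $\hat h_\lambda(x,y)=\hat h_\lambda(x,x)+O(1)$ at bounded depths.

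In the bulk, perturbation theory for a finite matrix gives solutions of $\bar{\mathcal L}v=\lambda v$ of the form $v=e^{-\kappa z}(1+O(\kappa))$, where the last factor depends only on the conformation. By detailed balance $\lambda$ is even in $\kappa$, so $\lambda=D\kappa^2+O(\kappa^4)$. For small $\lambda$ choose the root with $\operatorname{Re}\kappa>0$, and set $v=1$ on the non-bulk states. Then $f=(\lambda-\bar{\mathcal L})v$ is $O(\kappa)$ and is supported at bounded depth. Moreover,

$$
\sum mf=\lambda\sum mv=D\kappa+O(\kappa^2).
$$

The identity $v(x)=\sum_y\hat h_\lambda(x,y)m(y)f(y)$ now gives $\hat h_\lambda=(D\lambda)^{-1/2}+O(1)$. The resolvent bound extends this estimate to the whole sector. Inverting along the rays $\arg\lambda=\pm3\pi/4$ proves (c).

(d) The bulk drift vanishes by detailed balance. Solving two Poisson equations on the finite set of conformations gives bounded functions $\chi,\chi'$ such that $\zeta=z+\chi\ge0$ and $\zeta^2+\chi'-2Dt$ are martingales until time $H$. Stop also when $\zeta\ge\sqrt t$. For $t\ge1$, this level is reached first with probability $O(z/\sqrt t)$, and the mean stopping time is $O(z\sqrt t)$. Markov's inequality gives (d), which is trivial for $t<1$. ∎

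Let $k_t(x,y)$ be the density of the first contact time of two free chains started at $x$ and $y$, with $k_t=0$ on $\Gamma$. Define

$$
k(t)=\sum\nolimits^\circ m(x)m(y)k_t(x,y),\qquad K_0=\lim_{t\to\infty}k(t). \tag{5}
$$

**Lemma 2.** The function $k$ is completely monotone, $K_0>0$, and $k(t)-K_0\asymp1/(1+t)$.

*Proof.* Modulo translations, the pair moves on a graph with four-dimensional volume growth [1]. By Lemma 1(a), its kernel is $O((1+t)^{-2})$, so the pair is transient.

Let $Q_t$ be the pair semigroup killed on $\Gamma$, and let $\varphi$ be the jump rate into $\Gamma$. Self-adjointness gives

$$
k(t)=(\varphi,Q_t1),\qquad -k'(t)=(\varphi,Q_t\varphi)=\|Q_{t/2}\varphi\|^2 .
$$

Thus $k$ is completely monotone and $-k'\lesssim(1+t)^{-2}$. Its limit $K_0$ is the capacity of $\Gamma$, which is positive by transience.

The function $Q_{t/2}\varphi$ has mass $k(t/2)\ge K_0$. By Lemma 1(a), at least half of this mass lies in a ball of volume $C(1+t)^2$. The Cauchy–Schwarz inequality gives $-k'\gtrsim(1+t)^{-2}$. ∎

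### Correlations and fluctuations

Adding A trajectories or deleting B trajectories can only enlarge the set of surviving A chains and shrink the set of surviving B chains. Indeed, this ordering of two systems is preserved at each contact. If a pair reacts only in the system with fewer A chains, its B member is already absent from the other system. The reverse case is symmetric.

We apply the Harris–FKG inequality for Poisson processes [14]. It states that two square-integrable functionals are nonnegatively correlated if both increase in one part of the process and decrease in the rest. At any time this gives

$$
\begin{gathered}
\operatorname{Cov}(\eta^A(x),\eta^A(y))\ge0,\qquad \operatorname{Cov}(\eta^A(x),\eta^B(y))\le0,\\
E[\eta^A(x)\eta^B(y)\eta^B(y')]\le E\eta^A(x)\;E[\eta^B(y)\eta^B(y')].
\end{gathered}\tag{6}
$$

Write $\langle f,\eta\rangle=\sum_x f(x)\eta(x)$. For $\ell\ge1$ put

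$$
g_\ell(x)=\ell^{-3}e^{-d(x,o)/\ell},\qquad Y_\ell(s)=\langle g_\ell,\eta^A_s\rangle ,
$$

where negative times mean $0-$. Lemma 1(a) and Jensen's inequality give $P_wg_\ell\asymp g_\ell$ for $w\le\ell^2$.

**Lemma 3.** Suppose $1\le L^2\le s$, and $n_r(x)\lesssim\beta+\rho z(x)/\sqrt s$ for $s/2\le r\le s$. Then

$$
\operatorname{Var}Y_L(s)\lesssim\rho L^{-3}+\beta^2L^{-3/2}+\rho^2s^{-3/4}. \tag{7}
$$

*Proof.* For a test function $f$ let $f_r=P_{s-r}f$. For either species and any starting time $r_0$, including $0-$,

$$
\langle f,\eta_s\rangle=\langle f_{r_0},\eta_{r_0}\rangle+\mathcal M-\sum_{\text{removals }(r,x)}f_r(x),\qquad E\mathcal M^2\le\rho\sum mf^2 . \tag{8}
$$

Here $\mathcal M$ is the sum of the increments of the orthogonal martingales $f_r(X_r)$, each stopped when its chain is removed. Its variance is at most that of the free Poisson system, which gives the stated bound.

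Take $f=P_{L^2}g_L$. The two covariance inequalities in Eq. (6) give

$$
\operatorname{Var}Y_L(s)\lesssim\operatorname{Var}\langle f,\eta^A_s\rangle\le\operatorname{Var}\langle f,\eta_s^A-\eta_s^B\rangle .
$$

Subtract Eq. (8) for B from Eq. (8) for A, with $r_0=0-$. The initial terms and the martingales have variance $O(\rho L^{-3})$. What remains is

$$
W=\sum_{\text{reactions }(r,a,b)}[f_r(a)-f_r(b)].
$$

Group the reactions by the scale $\ell\in\{2L,4L,\dots\}$ for which $\ell^2/4\le L^2+s-r<\ell^2$. A weighted geometric mean of the bounds in Lemma 1(a) and (b) bounds the kernel difference at this scale by $C\ell^{-15/4}e^{-d(x,a)/\ell}$. Summing against $g_L(x)$ gives

$$
|f_r(a)-f_r(b)|\lesssim\ell^{-3/4}g_\ell(a).
$$

Now apply Eq. (8) to $g_\ell$, starting at time $s-\ell^2$, and use $\langle g_\ell,\eta_s\rangle\ge0$. This bounds the $L^2$ norm of the sum of $g_\ell(a)$ over the group by $C\|Y_\ell(s-\ell^2)\|_2+C(\rho/\ell^3)^{1/2}$. Writing sd for the standard deviation, we obtain

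$$
\operatorname{sd}Y_L(s)\lesssim(\rho/L^3)^{1/2}+\sum_\ell\ell^{-3/4}\|Y_\ell(s-\ell^2)\|_2 . \tag{9}
$$

This holds for all $s\ge0$ and $L\ge1$, and the sum runs over $\ell^2\le4(L^2+s)$.

We use Eq. (9) twice. Domination by the free system gives $\|Y_\ell\|_2\lesssim\rho+(\rho/\ell^3)^{1/2}$. Hence, at all times and scales,

$$
\operatorname{sd}Y_\ell\lesssim(\rho/\ell^3)^{1/2}+\rho\ell^{-3/4}.
$$

The hypothesis gives $EY_\ell(s-\ell^2)\lesssim\beta+\rho\ell/\sqrt s$. For $\ell^2>s/2$ this already follows from $n\le\rho$. Inserting both bounds into Eq. (9) yields

$$
\operatorname{sd}Y_L(s)\lesssim(\rho/L^3)^{1/2}+\rho L^{-3/2}+\beta L^{-3/4}+\rho s^{-3/8}.
$$

Since $\rho\le\rho_1$, the first term absorbs the second. ∎

### Reactions in a time window

Let the chains present at time $s$ move freely, and keep each one independently with probability $\theta$. A first contact of two kept chains at time $s+r$ is *isolated* if neither has been in contact with another kept chain during $[s,s+r]$. Let $i_\theta(r)$ be the rate of isolated contacts per unit area.

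For $\theta=1$, an isolated contact is a reaction. For any $\theta$, isolated pairs are disjoint, and in the true dynamics at least one member of each has reacted by the time of the contact. Hence

$$
j(s+r)\ge i_1(r),\qquad \sigma(s+r)-\sigma(s)\ge\tfrac12\int_0^ri_\theta(w)\,dw . \tag{10}
$$

**Lemma 4.** Let $L\ge1$ and $L^2/2\le r\le L^2$. Suppose $n_s(x)\lesssim\beta(1+z(x)/L)$. For a number $\bar n$ with $|\bar n|\lesssim\beta$, put

$$
\Delta=\max_{a\in\Lambda}P_r|n_s-\bar n|(a),\qquad V=\operatorname{Var}Y_L(s).
$$

Then

$$
\begin{aligned}
j(s+r)&\le k(r)\bar n^2+C\beta\Delta,\\
\theta^{-2}i_\theta(r)&\ge k(r)\bar n^2-C\big[\beta\Delta+V+\theta L\beta(\beta^2+V)\big].
\end{aligned}\tag{11}
$$

*Proof.* Define

$$
\Pi=\sum\nolimits^\circ E[\eta_s^A(x)\eta_s^B(y)]\,k_r(x,y).
$$

Let $\Theta$ be the rate of first contacts weighted by the number of third chains that have been in contact with either partner. Every reaction is a first contact, and a union bound controls the isolated ones. Therefore

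$$
j(s+r)\le\Pi,\qquad i_\theta(r)\ge\theta^2\Pi-\theta^3\Theta. \tag{12}
$$

We have $k_r(x,y)\lesssim\sum p_r(x,a)p_r(y,b)$, summed over pairs $(a,b)$ one jump away from $\Gamma$. There are finitely many such pairs per unit area, and for those near $o$ we have $p_r(\cdot,a)\lesssim g_L$. The part of $\Pi$ formed from the product of the means is thus $k(r)\bar n^2+O(\beta\Delta)$. All A–B covariances are nonpositive. Their contribution therefore lies between $C\operatorname{Cov}(\langle g_L,\eta_s^A\rangle,\langle g_L,\eta_s^B\rangle)\ge-CV$ and zero.

To bound $\Theta$, let $G_w$ be the majorant in Lemma 1(a) with $\alpha=4$. Consider an A chain started at $x$ that meets the B chain from $y$ at time $r$, having met the B chain from $y'$ by then. By the Markov property, the density of this event is at most

$$
C\sum_{a,a'\in\Lambda}G_r(y,a)\int_0^{r}d^*w\;G_w(x,a')\,G_w(y',a')\,G_{r-w}(a',a). \tag{13}
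$$

Here $d^*w$ is Lebesgue measure plus unit masses at $0$ and $r$. These masses cover contacts present at the start and contacts created by the final jump. The events with A and B exchanged contribute equally.

Factor out $E\eta_s^A(x)$ by Eq. (6), and use $\sum_xm(x)n_s(x)G_w(x,a')\lesssim\beta$. Put $\ell_1=\sqrt{1+w}$ and $\ell_2=\sqrt{1+r-w}$. The layer is two-dimensional and $\max(\ell_1,\ell_2)\asymp L$. For $a$ near $o$ this gives

$$
\sum_{a'\in\Lambda}G_w(y',a')G_{r-w}(a',a)\lesssim\frac{\min(\ell_1,\ell_2)^2}{\ell_1^3\ell_2^3}\,e^{-d(y',o)/L}\lesssim\frac{L\,g_L(y')}{\ell_1\ell_2}.
$$

Since $\int d^*w/(\ell_1\ell_2)\le\pi+2$, we conclude that

$$
\Theta\lesssim L\beta\,EY_L(s)^2\lesssim L\beta(\beta^2+V).\qquad∎
$$

## 3 Analytical results

Mann and Wolf [15] showed that the integral equation in Eq. (1) has a unique bounded continuous solution $u$, which decreases from $1$ to $0$. The Laplace transform of $u^2$ is therefore asymptotic to $p^{-1/2}$ as $p\to0$. Karamata's theorem for monotone functions gives

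$$
u(\xi)\sim(\pi\xi)^{-1/4}\quad(\xi\to\infty),\qquad u(\xi)\asymp(1+\xi)^{-1/4}. \tag{14}
$$

**Theorem.** Under assumptions 1–3, let $K_0$ be given by Eq. (5) and let $\tau=D/(K_0\rho)^2$. Fix $0<\gamma<1/16$. The following hold uniformly in $0<\rho\le\rho_1$.

(i) For all $t>0$,

$$
\rho^2k(t)-C\rho^3\sqrt{1+t}\le j(t)\le\rho^2k(t). \tag{15}
$$

(ii) For all $t\ge1$ and $x\in\Lambda$, with constants that may also depend on $\gamma$,

$$
j(t)=K_0\rho^2u(t/\tau)^2\,[1+O(t^{-\gamma})],\qquad n_t(x)=\rho\,u(t/\tau)\,[1+O(t^{-\gamma})]. \tag{16}
$$

**Corollary.** At every fixed $\rho>0$, as $t\to\infty$,

$$
n_t(x)\sim\Big(\frac{\rho}{K_0}\Big)^{1/2}\Big(\frac{D}{\pi t}\Big)^{1/4}\qquad(x\in\Lambda),
$$

$$
\sigma(t)=2\rho\sqrt{\frac{Dt}{\pi}}-\frac{\Gamma(3/4)}{\pi^{1/4}\,\Gamma(5/4)}\Big(\frac{\rho}{K_0}\Big)^{1/2}D^{3/4}\,t^{1/4}+o(t^{1/4}). \tag{17}
$$

In Eq. (17), $\Gamma$ denotes Euler's function, and the numerical prefactor is approximately $1.0155$.

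The proof has four steps. Throughout we put

$$
\mu(t)=\rho(1+\rho^2t)^{-1/4},\qquad U(t)=\rho\,u(t/\tau).
$$

Then $U\asymp\mu\lesssim(1+t)^{-1/4}$.

### Step 1: The initial regime

Use Eq. (12) with $s=0-$, $r=t$ and $\theta=1$. Poisson factorial moments factorize, so $\Pi=\rho^2k(t)$. Summing Eq. (13) over the starting states gives

$$
\Theta\lesssim\rho^3\int_0^t(1+t-w)^{-1/2}\,d^*w\lesssim\rho^3\sqrt{1+t}.
$$

This proves (i).

### Step 2: An a priori bound on the density

We show that $n_t(x)\lesssim\mu(t)$ on $\Lambda$. Fix a finite time horizon. Let $F$ be the maximum of $n_r(x)/\mu(r)$ over $x\in\Lambda$ and $r$ up to that horizon. It is attained at some $(t,x_*)$. Put $\beta=n_t(x_*)=F\mu(t)$.

We show that a large $F$ is impossible. Since $\beta\le\rho$, a large $F$ implies

$$
\rho^2t\gtrsim F^4,\qquad \rho/\sqrt t\asymp\beta^2/F^2,\qquad \beta^2t\gtrsim F^4. \tag{18}
$$

On $\Lambda$, the density at times $r\le t$ is at most $\bar\mu(r)=\min(\rho,F\mu(r))$, and $|\bar\mu'(r)|\le\rho/(4r)$. Split Eq. (3) at $H=r/2$. Lemma 1(d) and its consequence $E_x\min(H,r)\lesssim z\sqrt r$ give

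$$
n_r(x)\le\bar\mu(r)+C\rho\,z(x)/\sqrt r\qquad(0<r\le t). \tag{19}
$$

Let $M$ be a large constant, and set $L=M/\beta$ and $s=t-L^2$. For $F^2\gg M$, Eqs. (18) and (19) give $L^2\ll t$ and

$$
(n_s(x)-\beta)_+\lesssim\beta MF^{-2}(1+z(x)/L). \tag{20}
$$

Lemma 3 applies, and $1/L\lesssim1/M$. It yields $V\lesssim\beta^2(M^{-3/2}+F^{-2})$.

Next we estimate $\Delta$ for $\bar n=\beta$ and $(1-\varepsilon)L^2\le r\le L^2$, where $\varepsilon\le1/2$. By lateral invariance we may take $a\in\Lambda$ and $x_*$ near $o$. Lemma 1(b) bounds $|p_r(a,\cdot)-p_{L^2}(x_*,\cdot)|$ by $C(\varepsilon+1/M)L^{-3}$. Taking the geometric mean with Lemma 1(a), we bound it by $C(\varepsilon+1/M)^{1/2}g_L$.

By Eq. (2), $P_{L^2}n_s(x_*)\ge\beta$. Hence

$$
P_rn_s(a)\ge\beta-C\beta(\varepsilon+1/M)^{1/2}.
$$

The identity $|n_s-\beta|=2(n_s-\beta)_++\beta-n_s$ and Eq. (20) now give

$$
\Delta\lesssim\beta\big[(\varepsilon+1/M)^{1/2}+MF^{-2}\big].
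$$

Choose $\varepsilon$ small, then $M$ large, then $\theta$ so small that $\theta M$ is small. These choices depend only on the model and $\rho_1$. For all sufficiently large $F$, Lemma 4 gives $i_\theta(r)\ge\theta^2K_0\beta^2/2$ in the stated range of $r$. By Eq. (10),

$$
\sigma(t-1)-\sigma(s)\gtrsim\varepsilon\theta^2M^2 .
$$

Lemma 1(c) and irreducibility give $h_w(x_*,y)\gtrsim1/L$ for $y\in\Lambda$ and $1\le w\le L^2$. Equations (2) and (20) therefore imply

$$
c\,\varepsilon\theta^2M\beta\le P_{L^2}n_s(x_*)-\beta\le C\beta MF^{-2}.
$$

This bounds $F$ independently of $\rho$ and of the horizon.

Consequently Eq. (19) holds at all times with a fixed $F$. By Eq. (6) we also have $j(t)\lesssim\mu(t)^2$. The contacts present at the start contribute $\sigma(0)\lesssim\rho^2$.

### Step 3: The law of mass action at the interface

Define

$$
If(t)=\int_0^t\frac{f(w)\,dw}{\sqrt{\pi D(t-w)}},\qquad \nu=\rho-Ij .
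$$

Insert $j\lesssim\mu^2$ into Eq. (2), started at $0-$. Use Lemma 1(a) and (c), together with $\int_0^t\mu^2\le2t\mu(t)^2$. This gives

$$
\begin{aligned}
|n_t(x)-\nu(t)|&\lesssim\mu(t)^2\ln(2+t)&&(x\in\Lambda,\ t\ge0),\\
|\nu(t)-\nu(t-w)|&\lesssim\mu(t)^2\sqrt w&&(0\le w\le t/2),\\
|\rho-n_r(x)|+|\rho-\nu(t)|&\lesssim\mu(t)^2\sqrt t&&(x\in S,\ r\le t,\ t\ge1).
\end{aligned}\tag{21}
$$

In Eq. (3), use the first two bounds when $H\le t/2$ and the third when $H>t/2$. Lemma 1(d) gives $E_x\sqrt{\min(H,t)}\lesssim z\ln(2+t)$. Thus, for all $x\in S$ and $t\ge1$,

$$
|n_t(x)-\nu(t)|\lesssim\mu(t)^2(1+z(x))\ln(2+t). \tag{22}
$$

The first bound in Eq. (21) also shows that $|\nu|\lesssim\mu$.

Now let $t$ exceed a large constant. Write $\mu=\mu(t)$ and choose $L=\mu^{-3/4}$.

*Case $L^2\le t/2$.* Apply Lemmas 3 and 4 with $s=t-L^2$, $r=L^2$, $\beta=\mu$, $\bar n=\nu(t)$ and $\theta=1$. Their hypotheses follow from Eqs. (19) and (22). The errors satisfy

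$$
\frac{\Delta}{\mu}\lesssim\mu^{1/4}\ln t,\qquad \frac V{\mu^2}\lesssim\mu^{1/4}+t^{-1/4},\qquad L\mu=\mu^{1/4},\qquad k(L^2)-K_0\lesssim\mu^{3/2}.
$$

Since $\mu\lesssim t^{-1/4}$, each of them is $O(t^{-1/16}\ln t)$.

*Case $L^2>t/2$.* Here $\mu\lesssim t^{-2/3}$. For large $t$ this forces $\rho^2t\le1$, since otherwise $\mu\gtrsim t^{-1/2}$. Hence $\mu\asymp\rho$ and $\rho\sqrt t\lesssim t^{-1/6}$. Equation (15) and Lemma 2 give $j=K_0\rho^2[1+O(t^{-1/6})]$, and Eq. (21) gives $\nu=\rho[1+O(t^{-1/6})]$.

In both cases,

$$
|j(t)-K_0\nu(t)^2|\lesssim\mu(t)^2\,t^{-\gamma}. \tag{23}
$$

For bounded $t>0$ this follows directly from $j\lesssim\mu^2$ and $\nu^2\lesssim\mu^2$. It therefore holds for all $t>0$.

### Step 4: Stability of the integral equation

We need a comparison principle. Suppose $0\le q(t)\le\lambda$ and $v+I(qv)=If$, with $v$ and $f\ge0$ locally integrable. Then $v\ge0$. Indeed,

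$$
v=R_\lambda[f+(\lambda-q)v],
$$

where $R_\lambda$ is the convolution whose kernel has Laplace transform $1/(\lambda+\sqrt{Dp})$. This transform is completely monotone, so the kernel is nonnegative. The convergent Volterra iteration then consists of nonnegative terms.

Equation (1) reads $U=\rho-I(K_0U^2)$. The difference $v=\nu-U$ therefore satisfies

$$
v+I(qv)=-Ie,\qquad q=K_0(\nu_++U),\qquad e=j-K_0\nu^2-K_0\nu_-v ,
$$

where $\nu_\pm$ are the positive and negative parts of $\nu$. We have $q\asymp\mu$. Since $n_t\ge0$, Eq. (21) gives $\nu_-\lesssim\mu^2\ln(2+t)$. Together with Eq. (23), this gives $|e|\lesssim\mu^2t^{-\gamma}$.

Put $f(t)=\mu(t)t^{-1/2-\gamma}$ and $Z=If$. For $w\le t$ we have $\mu(t)\le\mu(w)\le\mu(t)(t/w)^{1/4}$. Since $\gamma<1/4$, it follows that $Z\asymp\mu t^{-\gamma}$. Moreover,

$$
Z+I(qZ)=I(f+qZ),\qquad f+qZ\gtrsim\mu^2t^{-\gamma}.
$$

Applying the comparison principle to $CZ\pm v$ gives $|\nu-U|\lesssim\mu t^{-\gamma}$. With Eqs. (21) and (23), and $U\asymp\mu$, this proves (ii).

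For the corollary, Eqs. (14) and (16) give the asymptotic form of $n_t$, and $\nu$ has the same form. Since $DI^2$ is ordinary integration,

$$
\sigma(t)-\sigma(0)=D\,I(\rho-\nu)(t)=2\rho\sqrt{Dt/\pi}-D\,I\nu(t).
$$

The integral $\int_0^tw^{-1/4}(t-w)^{-1/2}dw=B(3/4,1/2)\,t^{1/4}$ yields Eq. (17). ∎

## 4 Reaction diffusion model

The walker model of Ref. [5], in continuous time, is the case of a single conformation. Let each walker jump to each neighboring site at rate $D$, with jumps out of its half-space suppressed. A pair is described by its lateral separation $(v_1,v_2)$ and its two depths. For capture radius $R$, the contact set is

$$
\Gamma=\{v_1^2+v_2^2+(z_1+z_2)^2<R^2\}.
$$

Here the rate constant is explicit. Put $\pi_t(i)=e^{-2Dt}I_i(2Dt)$, where $I_i$ is a modified Bessel function. By the method of images, the pair Green function is

$$
\mathcal G(\omega,\omega')=\int_0^\infty dt\prod_{i=1,2}\pi_{2t}(v_i-v_i')\,\big[\pi_t(z_i-z_i')+\pi_t(z_i+z_i'+1)\big].
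$$

The last-exit decomposition shows that the equilibrium measure of $\Gamma$ has potential one on $\Gamma$. Its total mass is $K_0$. Hence

$$
K_0=\sum_{\omega,\omega'\in\Gamma}\big[(\mathcal G|_{\Gamma\times\Gamma})^{-1}\big]_{\omega\omega'} .
$$

Equations (16) and (17) thus contain no adjustable parameter.

The theorem also accounts qualitatively for the deviations reported in Ref. [5]. By Lemma 2 and Eq. (15),

$$
\frac{c}{1+t}-C\rho\sqrt{1+t}\;\le\;\frac{j(t)}{K_0\rho^2}-1\;\le\;\frac{C}{1+t}.
$$

The rate exceeds the predicted constant as long as $1+t<c\rho^{-2/3}$. A plateau of small relative accuracy $\delta$ is guaranteed for $C/\delta\le t\le c\delta^2/\rho^2$. This interval is nonempty only when $\rho\lesssim\delta^{3/2}$.

At fixed $t/\tau$, Eq. (16) bounds the relative deviation from the master curve by $O(\rho^{2\gamma})$. At fixed $\rho$, every scaled curve merges with the master curve as $t$ grows.

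## 5 Conclusions and outlook

For ideal lattice chains, the crossover law of Fredrickson and Milner does not require dilute reactants. It holds once the time is long on the microscopic scale, and its rate constant is the same two-chain capacity at every concentration. The reason is that the reaction itself dilutes the interfacial layer. In particular, the $t^{1/4}$ correction to the $\sqrt t$-law determines $K_0$ even at concentrations where no linear regime is visible.

The result has limits. The exponent $1/16$ is not claimed to be optimal. We have not tracked the dependence of the constants on the chain length $N$. We therefore neither derive the estimate $K_0\propto DR_g^2/\ln N$ of Refs. [2,3] nor make a numerical comparison with the melt simulation. Interchain excluded volume, asymmetric blends and the late brush regime are not covered. Extending the theorem to them would require replacements for the correlation inequalities or for the mirror symmetry used in Lemma 3.
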